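# Gauge invariant expansion of heavy quarkonium decays with any number of soft gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** At lowest order in $\alpha_s(m)$, we sum into one gauge-invariant operator all diagrams in which a spin-zero quarkonium absorbs any number of soft gluons and annihilates into two photons. The equations of motion split its matrix element into a decay constant times an elementary function, plus terms containing the gluon field strength. The terms with one field strength are obtained in closed form, to all orders in the quark velocity $v$. We give the complete $0^{-+}\to2\gamma$ and $1^{--}\to l^+l^-$ amplitudes through relative order $v^6$, and the $0^{++}\to2\gamma$ amplitude through relative order $v^4$. Each goes one order in $v^2$ beyond the complete results previously available.

## INTRODUCTION

Electromagnetic annihilation is the simplest probe of a heavy $Q\bar Q$ system, since the final state carries no color and the hard process is known. In charmonium, however, $v^2\approx0.3$, so relativistic corrections matter. Beyond the first of them, gauge symmetry brings in operators with explicit chromoelectric and chromomagnetic fields, and a wavefunction no longer suffices.

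Khan and Hoodbhoy$^{(1)}$ showed that the diagrams with zero, one and two soft gluons combine into gauge-invariant matrix elements, and they evaluated the $O(v^2)$ corrections. These also follow from non-relativistic QCD (NRQCD)$^{(2)}$. Braaten and Chen$^{(3)}$ carried out a similar operator expansion in the radial gauge. Bodwin and Petrelli$^{(4)}$ reached $O(v^4)$ for S-waves, and Ma and Wang$^{(5)}$ studied $O(v^2)$ for P-waves. Brambilla, Mereghetti and Vairo$^{(6)}$ completed both calculations by matching $Q\bar Qg$ amplitudes. To our knowledge theirs is the highest order at which all operators are known.

Higher powers of $v$ have been resummed$^{(7,8)}$, but only by omitting the gluonic operators and setting $\langle p^{2n}\rangle=\langle p^2\rangle^n$. The neglected terms are of the same order as the terms being summed.

In this paper we obtain those terms. The main tool is the second-order form of the Dirac equation$^{(9)}$, in which a gauge boson of one helicity couples to one chirality as it would to a scalar. This property is well known in the study of scattering amplitudes$^{(10)}$. It suits our problem because both photons from a spin-zero meson have the same helicity.

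We work at lowest order in $\alpha_s(m)$, with the photons attached to the heavy quark line. Radiative corrections are known for the first operators in the expansion$^{(8,11)}$, and we add nothing to them. Our results are identities between formal series of matrix elements, regulated so that the equations of motion hold. The usual velocity estimates$^{(12)}$ are used only to translate them into powers of $v$.

## FORMALISM

Let $m$ be the quark mass and $M$ the meson mass. We use the meson rest frame and units in which $M/2=1$. The coupling $g$ is absorbed into the gluon field. Write $\Pi^\mu=iD^\mu=(1+\omega,\boldsymbol\pi)$, so that

$$[\omega,\pi^i]=iE^i,\qquad[\pi^i,\pi^j]=i\epsilon^{ijk}B^k. \tag{1}$$

Covariant derivatives of a field $X$ are given by $[\omega,X]=i\dot X$ and $[\boldsymbol\pi,X]=-i\mathbf DX$. We also write $\hat a=\gamma^\mu a_\mu$ and $\boldsymbol\alpha=\gamma_5\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the spin matrix. Squaring the Dirac operator gives

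$$K\equiv\hat\Pi^2-m^2=2(\omega-h),\qquad h=\tfrac12\left(\boldsymbol\pi^2-\beta^2-\omega^2-\Sigma\right), \tag{2}$$

where

$$\Sigma=\boldsymbol\sigma\cdot\mathbf B-i\boldsymbol\alpha\cdot\mathbf E,\qquad\beta^2=1-\frac{4m^2}{M^2}.$$

The quantity $\beta^2$ may have either sign.

The photons have momenta $q_{1,2}=(1,\pm\mathbf n)$ and wavefunctions $a_j=\epsilon_je^{iq_j\cdot x}$. Up to a phase and the momentum delta function, the sum of all soft gluon diagrams is

$$T=e^2e_Q^2\int d^4x\,\langle0|\bar\Psi\,\hat a_2\frac1{\hat\Pi-m}\hat a_1\Psi|H\rangle+(1\leftrightarrow2). \tag{3}$$

The propagator is to be expanded in $\omega$ and $\boldsymbol\pi$. Its first three terms are the ones considered in Ref. 1.

Put $P_\lambda=\frac12(1+\lambda\gamma_5)$ with $\lambda=\pm1$, and $\Psi_1=(\hat\Pi-m)^{-1}\hat a_1\Psi$. The Dirac equation gives $K\Psi_1=\{\hat\Pi,\hat a_1\}\Psi$. Under the integral it also gives $\bar\Psi P_\lambda\hat\Pi=m\bar\Psi P_{-\lambda}$. Hence

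$$m\bar\Psi\hat a_2\Psi_1=\bar\Psi P_\lambda(\hat\Pi+m)\hat a_2\Psi_1=\bar\Psi P_\lambda\left[\{\hat\Pi,\hat a_2\}K^{-1}\{\hat\Pi,\hat a_1\}-\hat a_2\hat a_1\right]\Psi. \tag{4}$$

For a transverse polarization $\boldsymbol\epsilon$,

$$\{\hat\Pi,\hat a_1\}=e^{iq_1\cdot x}\left[-2\boldsymbol\epsilon\cdot\boldsymbol\pi+i\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\epsilon-i\gamma_5\boldsymbol\epsilon)\right]. \tag{5}$$

Take both photons to have helicity $\lambda$. Then $\boldsymbol\epsilon_1=\boldsymbol\epsilon$ and $\boldsymbol\epsilon_2=\boldsymbol\epsilon^*$, with $\mathbf n\times\boldsymbol\epsilon=i\lambda\boldsymbol\epsilon$. The projector $P_\lambda$ commutes with every factor in the bracket of Eq. 4, and it annihilates the spin term in Eq. 5 for both photons.

Next we move the plane waves to the left, using

$$Ke^{iq_1\cdot x}=-2e^{iq_1\cdot x}(1+h-\mathbf n\cdot\boldsymbol\pi).$$

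For $J=0$ the amplitude does not depend on $\mathbf n$, so we may average over its direction. The average is denoted by a bar, and it makes the crossed term equal to the direct one. Since $2\epsilon^{*i}\epsilon^j=\delta^{ij}-n^in^j-i\lambda\epsilon^{ijk}n^k$, we find

$$T_\lambda=\frac{e^2e_Q^2}{m}\langle0|\bar\Psi(1+\lambda\gamma_5)\,\mathcal O\,\Psi|H\rangle, \tag{6}$$

$$\boxed{\ \mathcal O=1-\overline{t^{ij}\,\pi^i\,\frac1{1+h-\mathbf n\cdot\boldsymbol\pi}\,\pi^j},\qquad t^{ij}=\delta^{ij}-n^in^j-i\gamma_5\epsilon^{ijk}n^k.\ } \tag{7}$$

No power of $v$ and no soft gluon has been dropped.

The operator $\mathcal O$ is even under parity. We therefore define

$$\langle X\rangle=\langle0|\bar\Psi\gamma_5X\Psi|0^{-+}\rangle\quad\text{or}\quad\langle X\rangle=\langle0|\bar\Psi X\Psi|0^{++}\rangle,$$

according to the meson. With relativistically normalized states, both widths are

$$\Gamma_{2\gamma}=\frac{\pi\alpha_e^2e_Q^4}{Mm^2}\,|\langle\mathcal O\rangle|^2. \tag{8}$$

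## MATRIX ELEMENTS

The operator $K$ annihilates $\Psi$. It also annihilates $\bar\Psi$ from the right, once the total energy is taken into account by the shift $\Pi^0\to\Pi^0-2$. For any $X$ this gives

$$\langle X\omega\rangle=\langle Xh\rangle,\qquad\langle\omega X\rangle=-\langle hX\rangle. \tag{9}$$

Define $N=[\omega,h]$. Applying Eq. 9 once or twice yields

$$\begin{aligned}
\langle h^k\rangle&=-\tfrac12\langle[\omega,h^{k-1}]\rangle,&\langle\{h,X\}\rangle&=-\langle[\omega,X]\rangle,\\
\langle X\omega^2\rangle&=\langle X(h^2+N)\rangle,&\langle\omega^2X\rangle&=\langle(h^2+N)X\rangle.
\end{aligned} \tag{10}$$

In particular $\langle h\rangle=0$, $\langle\omega^2\rangle=-\langle h^2\rangle=\frac12\langle N\rangle$, and $\langle h^3\rangle=\frac12\langle[\omega,N]\rangle$.

We call an operator *gluonic* if it contains $\mathbf E$ or $\mathbf B$. By Eq. 1, all commutators among $\boldsymbol\pi$, $\omega$ and $h$ are gluonic. Operators will be ordered in two ways:

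- The *weight* is the nominal power of $v$ of Ref. 12. It is $1,2,2,3,4$ for $\boldsymbol\pi,\omega,\beta^2,\mathbf E,\mathbf B$ respectively.
- The *dimension* of the same quantities is $1,1,2,2,2$. It is the basis of the more conservative counting of Ref. 6.

Expand $\mathcal O=1-\sum_{n\ge2}\mathcal O_n$, where $\boldsymbol\pi$ contributes one unit to $n$ and $h$ contributes two. Terms with odd $n$ come from the $\epsilon^{ijk}$ part of $t^{ij}$. They vanish for commuting operators and so are gluonic. A term with even $n$ is reduced in three steps.

1. Reorder it into the form $(\boldsymbol\pi^2)^ah^b$. The commutators produced are gluonic, with dimension $n$ and weight greater than $n$.
2. Substitute $\boldsymbol\pi^2=\beta^2+2h+\omega^2+\Sigma$. Move each $\omega^2$ to the right and replace it by $h^2+N$. The terms coming from $\omega^2$ and $\Sigma$ have dimension at least $n$ and weight greater than $n$.
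3. Use the first of Eqs. 10 on the remaining powers of $h$. This makes them gluonic, keeps their weight, and lowers their dimension by one.

The only non-gluonic remainder is the value of $\mathcal O$ for commuting $\boldsymbol\pi$, with $h=0$ and $\boldsymbol\pi^2=\beta^2$. Doing the angular average, we have to all orders

$$\boxed{\ \langle\mathcal O\rangle=W\langle1\rangle+\langle G\rangle,\qquad W=(1-\beta^2)\,\ell,\qquad\ell=\frac{\operatorname{artanh}\beta}{\beta},\ } \tag{11}$$

with $G$ purely gluonic. The function $W$ is the familiar free-quark amplitude$^{(4,7)}$, here evaluated at the physical meson mass.

We now find $G$ explicitly. The sign $\simeq$ will mean equality inside $\langle\ \rangle$, up to gluonic operators that have both weight at least 7 and dimension at least 6. By the three steps above, the $\mathcal O_n$ with $n\ge7$ contribute only to $W$ at this accuracy.

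Let $\Delta X=-[\pi^i,[\pi^i,X]]$. We need the identities

$$\pi^iX\pi^i=\tfrac12\{\boldsymbol\pi^2,X\}+\tfrac12\Delta X,\qquad\pi^i\pi^j\pi^i\pi^j=\pi^i\boldsymbol\pi^2\pi^i-\mathbf B^2,\qquad\Delta\boldsymbol\pi=\mathbf D\times\mathbf B.$$

With $Y=\omega^2+\Sigma$, the angular averages give exactly

$$\begin{aligned}
\mathcal O_2&=\tfrac23\boldsymbol\pi^2,\qquad\qquad\mathcal O_3=-\tfrac13\gamma_5\,\boldsymbol\pi\cdot\mathbf B,\\
\mathcal O_4&=-\tfrac23\pi^ih\pi^i+\tfrac1{15}\left(4\pi^i\boldsymbol\pi^2\pi^i-\boldsymbol\pi^4-\pi^i\pi^j\pi^i\pi^j\right)\\
&=\tfrac2{15}\boldsymbol\pi^4-\tfrac13\{\boldsymbol\pi^2,h\}-\tfrac1{15}\Delta\boldsymbol\pi^2+\tfrac16\Delta Y+\tfrac1{15}\mathbf B^2,\\
\mathcal O_5&=\gamma_5\left[\pi^i\left(\tfrac h3-\tfrac{\boldsymbol\pi^2}{10}\right)B^i+B^i\left(\tfrac h3-\tfrac{\boldsymbol\pi^2}{10}\right)\pi^i-\tfrac i{30}\epsilon^{ijk}\pi^i(\mathbf D\times\mathbf B)^k\pi^j\right].
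\end{aligned} \tag{12}$$

In $\mathcal O_6$ the corrections from steps 1 and 2 may be dropped, so

$$\mathcal O_6\simeq\tfrac23h^2\boldsymbol\pi^2-\tfrac25h\boldsymbol\pi^4+\tfrac2{35}\boldsymbol\pi^6\simeq\tfrac2{35}\beta^6-\tfrac2{35}\beta^4h-\tfrac{26}{105}\beta^2h^2+\tfrac4{21}h^3. \tag{13}$$

The terms of $\mathcal O_2+\mathcal O_4$ that are not yet gluonic become, on substituting $\boldsymbol\pi^2=\beta^2+2h+Y$,

$$\tfrac23\beta^2+\tfrac2{15}\beta^4+\left(\tfrac43-\tfrac2{15}\beta^2\right)h-\tfrac45h^2+\left(\tfrac23+\tfrac4{15}\beta^2\right)Y-\tfrac1{15}\{h,Y\}+\tfrac2{15}Y^2. \tag{14}$$

Eqs. 10 give $\langle\{h,Y\}\rangle=-\langle[\omega,\Sigma]\rangle$. They also give $\langle\omega^4\rangle=\langle(h^2+N)^2\rangle\simeq0$, and therefore $Y^2\simeq\Sigma^2+\{N,\Sigma\}$. Collecting everything,

$$\boxed{\begin{aligned}
G\simeq{}&-\left(\tfrac{11}{15}+\tfrac9{35}\beta^2\right)N-\left(\tfrac23+\tfrac4{15}\beta^2\right)\Sigma-\tfrac1{15}[\omega,\Sigma]-\tfrac2{21}[\omega,N]\\
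&+\tfrac1{15}\Delta\boldsymbol\pi^2-\tfrac16\Delta(\omega^2+\Sigma)-\tfrac1{15}\mathbf B^2-\tfrac2{15}\left(\Sigma^2+\{N,\Sigma\}\right)\\
&+\tfrac13\gamma_5\,\boldsymbol\pi\cdot\mathbf B-\mathcal O_5.
\end{aligned}} \tag{15}$$

In terms of fields, with $\Omega=i\{\pi^j,E^j\}$,

$$N=\tfrac12(\Omega-i\dot\Sigma),\qquad\Delta\boldsymbol\pi^2=\{\pi^j,(\mathbf D\times\mathbf B)^j\}+4\mathbf B^2,\qquad\Delta\omega^2=\{\omega,\mathbf D\cdot\mathbf E\}+2\mathbf E^2. \tag{16}$$

Eq. 15 holds for both parities. It is complete through weight 6 and also through dimension 5.

## ONE-GLUON TERMS

The part of $G$ linear in the field strength can be found to all orders. Take an on-shell quark with momentum $\mathbf p$ and energy $x$, and an on-shell antiquark with momentum $-\mathbf p'$ and energy $x'$. Add a gluon field $A^0=0$, $\mathbf A=\mathbf a\,e^{-ik_0t+i\mathbf k\cdot\mathbf r}$, not necessarily on shell. Then

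$$\mathbf k=\mathbf p'-\mathbf p,\qquad k_0=2-x-x',\qquad\mathbf E=ik_0\mathbf a,\qquad\mathbf B=i\mathbf k\times\mathbf a.$$

The vertex $\mathcal G$ of $G$ is the matrix element of $\mathcal O-W$ in this configuration, to first order in $\mathbf a$.

The field changes $K$ by $V=(\mathbf p+\mathbf p')\cdot\mathbf a+\Sigma$. It changes $h$ by $-V/2$ and $\boldsymbol\pi$ by $-\mathbf a$. The denominator in Eq. 7 equals $d=x-\mathbf n\cdot\mathbf p$ on the quark side and $d'=x'-\mathbf n\cdot\mathbf p'$ on the antiquark side. Define

$$L(x)=\overline{1/d}=\frac{\operatorname{artanh}(|\mathbf p|/x)}{|\mathbf p|},\qquad|\mathbf p|^2=x^2-m^2,$$

and abbreviate $L=L(x)$, $L'=L(x')$. Note that $L(1)=\ell$.

Suppose first that the quark absorbs the gluon before annihilating. Its propagator supplies the factor $V/[4(x'-1)]$, and $\mathcal O$ takes the value $F(x')=1-x'+m^2L'$, where $F(1)=W$. Absorption by the antiquark is similar. Adding the variation of $\mathcal O$ itself,

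$$\mathcal G=\frac V4\left[\frac{F(x)-W}{x-1}+\frac{F(x')-W}{x'-1}\right]+\overline{t^{ij}\left[\frac{a^ip^j}{d}+\frac{p'^ia^j}{d'}-\frac{p'^ip^j\,(V/2-\mathbf n\cdot\mathbf a)}{d\,d'}\right]}. \tag{17}$$

The poles of the external propagators have cancelled, as Eq. 11 requires.

Put $\kappa=xx'-\mathbf p\cdot\mathbf p'=m^2\cosh\theta$. A Feynman parameter gives

$$I\equiv\overline{1/(dd')}=\frac{\theta}{m^2\sinh\theta}.$$

Write $\overline{\mathbf n/(dd')}=J\mathbf p+J'\mathbf p'$. Contracting with $\mathbf p$ and with $\mathbf p'$ fixes $J$ and $J'$:

$$\mathbf p^2J+\mathbf p\cdot\mathbf p'J'=xI-L',\qquad\mathbf p\cdot\mathbf p'J+\mathbf p'^2J'=x'I-L. \tag{18}$$

For the components transverse to $\mathbf n$ we have

$$\mathbf p_\perp\cdot\mathbf p'_\perp=-\kappa+xd'+x'd-dd',\qquad\mathbf p_\perp+x\mathbf n=\mathbf p+d\,\mathbf n.$$

These relations evaluate all terms without $\gamma_5$. The $\gamma_5$ term needs only the component of $\overline{n^in^j/(dd')}$ normal to $\mathbf p$ and $\mathbf p'$. This equals the full trace $I$ minus the trace in the plane, which is $xJ+x'J'$. The result is

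$$\boxed{\ \mathcal G=S(1)\,\Sigma+\mathbf a\cdot\mathbf U(1)+Z\,\gamma_5\,\mathbf p\cdot\mathbf B,\ } \tag{19}$$

where

$$\begin{aligned}
S(y)&=\frac{m^2}4\left[\frac{L-L(y)}{x-y}+\frac{L'-L(y)}{x'-y}\right]+\frac12\left(\theta\coth\theta-xL-x'L'\right),\\
\mathbf U(y)&=S(y)(\mathbf p+\mathbf p')+y\left[(L-\kappa J)\mathbf p+(L'-\kappa J')\mathbf p'\right],\\
Z&=I-xJ-x'J'.
\end{aligned} \tag{20}$$

The argument $y$ serves to display gauge invariance. With $\bar x=\frac12(x+x')$, Eq. 18 implies

$$\mathbf k\cdot\mathbf U(y)=2(x'-x)\left[\bar xS(y)-yS(\bar x)\right]. \tag{21}$$

This vanishes at $y=\bar x$. Since $\mathbf k^2$ and $\mathbf p'^2-\mathbf p^2$ are independent invariants, it follows that $\mathbf U(\bar x)=C\,\mathbf k\times(\mathbf p\times\mathbf p')$, with $C$ a power series in the momenta. Using $k_0=2(1-\bar x)$,

$$\mathbf a\cdot\mathbf U(1)=iC\,\mathbf B\cdot(\mathbf p\times\mathbf p')-\frac i2\,\mathbf E\cdot\frac{\mathbf U(1)-\mathbf U(\bar x)}{1-\bar x}. \tag{22}$$

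Now expand in the momenta. Replace $\mathbf p$ by $\boldsymbol\pi$ standing to the right of the field, and $\mathbf p'$ by $\boldsymbol\pi$ standing to its left. This gives the coefficient of every operator with one field strength.

The first terms of the expansion are

$$\begin{aligned}
S(1)&=-\tfrac23+\tfrac1{30}\beta^2-\tfrac3{20}(\mathbf p^2+\mathbf p'^2)+\tfrac16\mathbf k^2+\dots,\\
\mathbf k\cdot\mathbf U(1)&=k_0(\mathbf p'^2-\mathbf p^2)\left[\tfrac{11}{30}+\tfrac9{70}\beta^2+\tfrac1{21}k_0-\tfrac1{12}\mathbf k^2+\dots\right],\\
Z&=\tfrac13+\tfrac13\beta^2-\tfrac1{15}(\mathbf p^2+\mathbf p'^2)-\tfrac1{30}\mathbf k^2+\dots,\qquad C=\tfrac2{15}+\dots
\end{aligned} \tag{23}$$

The same numbers follow from Eq. 15 under the replacements

$$[\omega,X]\to k_0X,\quad\{\omega,X\}\to(x-x')X,\quad\Delta\to-\mathbf k^2,\quad\Omega\to-k_0(\mathbf p+\mathbf p')\cdot\mathbf a,$$

with $k_0\approx\beta^2-\frac12(\mathbf p^2+\mathbf p'^2)$. This is a second derivation of the one-gluon terms in Eq. 15.

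There is also a check far from the non-relativistic limit. Let $m\to0$ and $x=x'$, and put the gluon on shell. Eq. 20 then gives

$$\mathbf U(1)=S(1)\,\frac{x-1}{2x-1}\,(\mathbf p+\mathbf p'),\qquad Z=-\frac{S(1)}{2x-1}.$$

Hence $\mathcal G=0$ when $\mathbf B=i\gamma_5\mathbf E$. This is the known vanishing of the amplitude for three like-helicity gauge bosons on a massless line, and it confirms the sign of the $\gamma_5$ term.

## DECAY RATES

Define the decay constants by $2m|\langle1\rangle|=f_PM^2$ for $0^{-+}$, and by $|\langle1\rangle|=f_SM$ for $0^{++}$. Eqs. 8 and 11 become

$$\begin{aligned}
\Gamma_{0^{-+}\to2\gamma}&=\frac{4\pi\alpha_e^2e_Q^4f_P^2}{M}\left|\ell+\frac{\langle G_P\rangle}{(1-\beta^2)\langle1\rangle}\right|^2,\\
\Gamma_{0^{++}\to2\gamma}&=\frac{16\pi\alpha_e^2e_Q^4m^2f_S^2}{M^3}\left|\ell+\frac{\langle G_S\rangle}{(1-\beta^2)\langle1\rangle}\right|^2.
\end{aligned} \tag{24}$$

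Here $G_P$ and $G_S$ stand for $G$ in the two channels. In them $\boldsymbol\pi$ and derivatives are measured in units of $M/2$, and field strengths in units of $M^2/4$.

By parity, the operators of odd weight are those that anticommute with $\gamma^0$. In the pseudoscalar they connect large and small spinor components, and so cost one more power of $v$. In the scalar it is $\langle1\rangle$ that pays this price, so they gain one power relative to it. The terms omitted from Eq. 15 therefore begin at relative order $v^8$ for $0^{-+}$ and $v^6$ for $0^{++}$.

For the pseudoscalar, the odd operators can be removed altogether. The first-order Dirac equations are

$$\langle X(1+\omega-\boldsymbol\alpha\cdot\boldsymbol\pi-m\gamma^0)\rangle=0,\qquad\langle(1-\omega-\boldsymbol\alpha\cdot\boldsymbol\pi-m\gamma^0)X\rangle=0.$$

If $X$ anticommutes with $\gamma^0$, the mass drops out of their sum:

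$$2\langle X\rangle=\langle\{\boldsymbol\alpha\cdot\boldsymbol\pi,X\}\rangle+\langle[\omega,X]\rangle. \tag{25}$$

We use this together with $\mathbf D\times\mathbf E=-\dot{\mathbf B}$ and its consequence $\mathbf D\times\dot{\mathbf E}=-\ddot{\mathbf B}-2i\mathbf E\times\mathbf E$. Inside $\langle\ \rangle$ and through weight 6,

$$\begin{aligned}
2i\boldsymbol\alpha\cdot\mathbf E&=\Omega-i\boldsymbol\sigma\cdot\dot{\mathbf B}-\boldsymbol\alpha\cdot\dot{\mathbf E},&2\boldsymbol\alpha\cdot\dot{\mathbf E}&=\{\pi^j,\dot E^j\}-2i\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E),\\
2\boldsymbol\alpha\cdot\mathbf D^2\mathbf E&=\{\pi^j,D_j(\mathbf D\cdot\mathbf E)\},&2\gamma_5\boldsymbol\pi\cdot\mathbf B&=\{\boldsymbol\sigma\cdot\boldsymbol\pi,\boldsymbol\pi\cdot\mathbf B\}.
\end{aligned} \tag{26}$$

To the same accuracy,

$$[\omega,N]=-\mathbf E^2-\tfrac12\{\pi^j,\dot E^j\},\qquad\Sigma^2=-\mathbf E^2-i\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E),$$

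and Eq. 9 gives $\{\omega,\mathbf D\cdot\mathbf E\}=\frac i2\{\pi^j,D_j(\mathbf D\cdot\mathbf E)\}$. When these are inserted in Eq. 15, the terms in $\mathbf D\cdot\mathbf E$ cancel. Through relative order $v^6$ we obtain

$$\boxed{\begin{aligned}
G_P={}&-\left(\tfrac1{30}-\tfrac1{210}\beta^2\right)\Omega-\left(\tfrac23+\tfrac4{15}\beta^2\right)\boldsymbol\sigma\cdot\mathbf B\\
&+\tfrac{13}{420}\{\pi^j,\dot E^j\}+\tfrac1{15}\{\pi^j,(\mathbf D\times\mathbf B)^j\}-\tfrac{11}{105}\mathbf E^2+\tfrac i6\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E)\\
&-\tfrac i{30}\boldsymbol\sigma\cdot\dot{\mathbf B}-\tfrac16\boldsymbol\sigma\cdot\mathbf D^2\mathbf B+\tfrac16\{\boldsymbol\sigma\cdot\boldsymbol\pi,\boldsymbol\pi\cdot\mathbf B\}.
\end{aligned}} \tag{27}$$

Only $-\frac1{30}\Omega-\frac23\boldsymbol\sigma\cdot\mathbf B$ is of order $v^4$, and the rest is of order $v^6$. The chromoelectric coefficients are small once the width is expressed through $f_P$.

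For the scalar we keep the terms of Eq. 15 with weight at most 5. Through relative order $v^4$,

$$\boxed{\begin{aligned}
G_S={}&\left(\tfrac23+\tfrac4{15}\beta^2\right)i\boldsymbol\alpha\cdot\mathbf E-\tfrac{11}{30}\Omega-\tfrac23\boldsymbol\sigma\cdot\mathbf B\\
&+\tfrac3{10}\boldsymbol\alpha\cdot\dot{\mathbf E}+\tfrac i6\boldsymbol\alpha\cdot\mathbf D^2\mathbf E+\tfrac13\gamma_5\boldsymbol\pi\cdot\mathbf B.
\end{aligned}} \tag{28}$$

## $1^{--}$ DECAY

For massless leptons the width is

$$\Gamma_{1^{--}\to l^+l^-}=\frac{4\pi\alpha_e^2e_Q^2}{3M^3}\left|\langle0|\bar\Psi\boldsymbol\gamma\Psi|1^{--}\rangle\right|^2. \tag{29}$$

There is no hard propagator. The corrections arise only on passing to the Pauli fields $\psi$ and $\chi$ of NRQCD. We use Eriksen's form of the Foldy-Wouthuysen transformation$^{(13)}$, whose expansion for the Hamiltonian has long been known$^{(14)}$, and apply it to the annihilation currents.

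In this section a prime means $X'=-[\Pi^0,X]/2m$. Put

$$u=\frac{\boldsymbol\sigma\cdot\boldsymbol\pi}{2m},\qquad w=u'=-\frac{i\boldsymbol\sigma\cdot\mathbf E}{4m^2},\qquad w'=-\frac{\boldsymbol\sigma\cdot\dot{\mathbf E}}{8m^3}.$$

These have weights 1, 3 and 5. The operators $u$ and $w'$ are hermitian, and $w$ is antihermitian.

For positive frequency, let the lower components of $\Psi$ be $X$ times the upper ones. The Dirac equation then requires $X=u-XuX+X'$, and iteration gives

$$X=u-u^3+w+2u^5-2\{u^2,w\}-uwu+w'+\dots \tag{30}$$

The adjoint equation shows that $-X^\dagger$ plays the same role for negative frequency. The unitary transformation is therefore

$$\Psi=\begin{pmatrix}c_+&-s^\dagger\\ s&c_-\end{pmatrix}\begin{pmatrix}\psi\\ \chi\end{pmatrix}, \tag{31}$$

with $s=X(1+X^\dagger X)^{-1/2}$, $c_+=(1-s^\dagger s)^{1/2}$ and $c_-=(1-ss^\dagger)^{1/2}$. Through weight 6,

$$\begin{aligned}
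s={}&u-\tfrac32u^3+w+\tfrac{31}8u^5-\tfrac52\{u^2,w\}-\tfrac12uwu+w',\\
c_\pm={}&1-\tfrac12u^2+\tfrac{11}8u^4-\tfrac{69}{16}u^6+\tfrac12\left(w^2-\{u,w'\}\right)\\
&\pm\left(-\tfrac12[u,w]+\tfrac{15}8\{u^2,[u,w]\}+u[u,w]u\right).
\end{aligned} \tag{32}$$

The chromomagnetic terms are contained in the powers of $u$.

Let $A$ be any operator built from $\boldsymbol\sigma$, $\boldsymbol\pi$ and the fields. The annihilation parts of the bilinears are

$$\begin{aligned}
\bar\Psi\gamma^i\Psi&\to\chi^\dagger\left(c_-\sigma^ic_+-s\,\sigma^is\right)\psi,\\
\bar\Psi\gamma_5A\Psi&\to-\chi^\dagger\left(c_-Ac_++sAs\right)\psi,\\
\bar\Psi A\Psi&\to-\chi^\dagger\left(sAc_++c_-As\right)\psi.
\end{aligned} \tag{33}$$

The first line, with Eq. 32, is the complete leptonic amplitude through $O(v^6)$. The other two convert Eqs. 24, 27 and 28 into NRQCD matrix elements. For example, the pseudoscalar density is given by

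$$c_-c_++s^2=1+\{u,w\}-\tfrac{15}4\{u^3,w\}-\tfrac{13}4u\{u,w\}u+2w^2. \tag{34}$$

## COMPARISON

NRQCD coefficients depend on the choice of Pauli fields, whereas Eqs. 15, 27 and 28 do not. The Hamiltonian that follows from Eq. 31 contains a term $m\{u,w'\}$. The conventional Lagrangian$^{(15)}$ has no $\dot{\mathbf E}$ at order $1/m^3$. It is reached by the replacements

$$\psi\to\left(1-\tfrac12\{u,w\}\right)\psi,\qquad\chi^\dagger\to\chi^\dagger\left(1-\tfrac12\{u,w\}\right),$$

which also remove the term $\{u,w\}$ from Eq. 34. We use the conventional fields in this section.

Let $r_1$, $r_2$, $\xi$ and $\mu$ be the matrix elements of $\boldsymbol\pi^2/m^2$, $\boldsymbol\pi^4/m^4$, $\Omega/m^3$ and $\boldsymbol\sigma\cdot\mathbf B/m^2$, each divided by the leading matrix element. Put $b=(M-2m)/m$. Through $O(v^4)$ the NRQCD equations of motion give the Gremm-Kapustin relations$^{(16,4)}$

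$$b=r_1-\mu-\tfrac14r_2,\qquad b\,r_1=r_2+\xi.$$

Since $W=1-\frac23b+\frac{11}{30}b^2+\dots$, Eq. 27 reduces to

$$\frac{\langle\mathcal O\rangle}{\langle1\rangle}=1-\tfrac23r_1+\tfrac8{15}r_2+\tfrac13\xi. \tag{35}$$

The chromomagnetic term has cancelled, in agreement with Ref. 3. The S-wave, spin-independent part of the vector current in Eq. 33 is $1-\frac16r_1+\frac18r_2+\frac1{12}\xi$.

We eliminate $\xi=r_1^2-r_2$ and express both widths through $m$. The correction factors are then

$$\begin{aligned}
0^{-+}\to2\gamma:&\qquad1-\tfrac43r_1+\tfrac{10}9r_1^2+\tfrac25r_2,\\
1^{--}\to l^+l^-:&\qquad1-\tfrac43r_1+\tfrac{23}{18}r_1^2+\tfrac13r_2.
\end{aligned} \tag{36}$$

At $O(v^2)$ these reproduce Refs. 1 and 2. At $O(v^4)$ the two coefficients add up to $68/45$ and $29/18$ respectively, the values of Bodwin and Petrelli$^{(4)}$. The separate coefficients are sensitive to the gluonic operator, and they are those of Brambilla et al.$^{(6)}$

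For the scalar, the same steps give the amplitude

$$\chi^\dagger\left[\boldsymbol\sigma\cdot\boldsymbol\pi-\frac{7}{6m^2}(\boldsymbol\sigma\cdot\boldsymbol\pi)^3-\frac{i}{2m}\boldsymbol\sigma\cdot\mathbf E\right]\psi,$$

which contains the known relative coefficient $-7/3$ of the width$^{(6)}$. Table 1 shows the orders reached.

| | $0^{-+}\to2\gamma$ | $1^{--}\to l^+l^-$ | $0^{++}\to2\gamma$ | Gluonic operators in $2\gamma$ decay |
|---|---|---|---|---|
| Khan and Hoodbhoy$^{(1)}$ | $v^2$ | $v^2$ | – | neglected |
| Brambilla et al.$^{(6)}$ | $v^4$ | $v^4$ | $v^2$ | up to dimension 3 |
| This work | $v^6$ | $v^6$ | $v^4$ | all through dimension 5 or weight 6, and all with one field strength |

*Table 1. Relative order through which the amplitudes are complete, at lowest order in $\alpha_s(m)$. Dimensions exclude the two quark fields.*

In conclusion, the soft gluon expansion for spin-zero two-photon decay is generated by the single operator in Eq. 7. Its non-gluonic and one-gluon parts are known in closed form, and the remainder follows to any order from the three reduction steps. We have not determined the new matrix elements, and so make no fit to measured widths. A numerical prediction at these orders will need them, together with radiative corrections of matching accuracy.
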